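\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{ClassicalWA}{Classical Wedderburn-Artin Theorem}
\newtheorem*{NewWA}{Extended Wedderburn-Artin Theorem}
\newtheorem*{Counter}{Counterexample Theorem}
\newtheorem*{NewDiag}{Algebraic Diagonalization Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
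\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Semisimplicity without pseudocompactness]{Infinite-dimensional semisimplicity and diagonalization without pseudocompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Wedderburn-Artin theorem, finite topology, pro-perfect ring, perfect decomposition, Aronszajn tree, diagonalizable operators}

\subjclass[2020]{Primary: 16W80, 16S50; Secondary: 15A04, 16D70, 16L30}

\begin{abstract}
Iovanov, Mesyan, and Reyes showed that the left pseudocompact, Jacobson semisimple rings are the products of full linear rings. We reach the same conclusion from a weaker hypothesis, which holds for all linearly compact rings and all pro-perfect rings. In particular, every pro-perfect ring is topologically perfect, which settles a case left open by Positselski. We then prove, in ZFC, that for one-sided linear topologies the descending chain condition on cyclic discrete modules does not suffice. This disproves a conjecture of Positselski and \v{S}\v{t}ov\'\i\v{c}ek and gives a negative answer to a question of Angeleri H\"ugel and Saor\'\i n. Finally, we show that the diagonalizability of closed subalgebras of $\End_K(V)$ is determined by their structure as abstract algebras precisely when $\dim(V) < |K|^{\aleph_0}$.
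\end{abstract}

\maketitle

\section{Introduction}

A \emph{full linear ring} is the ring $\End_D(V)$ of all operators on a nonzero right vector space $V$ over a division ring $D$. It carries the \emph{finite topology}, in which the annihilators of the finite subsets of $V$ form a neighborhood basis of $0$. Our goal is to determine how much compactness is needed to recognize the products of such rings, and the diagonalizable algebras of operators among them.

The model is the following classical result (see \cite[Theorems~3.5 and~4.14]{FC}), in which $J(R)$ is the Jacobson radical.

\begin{ClassicalWA}
For a ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is a finite product of matrix rings over division rings;
\item $J(R)=0$ and $R$ is left artinian;
\item $J(R)=0$ and $R$ satisfies the descending chain condition (DCC) on principal left ideals.
\end{enumerate}
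\end{ClassicalWA}

A topological ring $R$ is \emph{left pro-discrete} if it is Hausdorff and complete and its open left ideals form a neighborhood basis of $0$. It is \emph{pro-discrete} if the open two-sided ideals already do so. A module is \emph{discrete} if each of its elements has open annihilator, and a left pro-discrete ring is \emph{left pseudocompact} if its cyclic discrete left modules have finite length. Iovanov, Mesyan, and Reyes \cite[Theorem~3.10]{IMR} gave a topological form of (a)$\Leftrightarrow$(b): the topological products of full linear rings are exactly the left pseudocompact rings with $J(R)=0$. Their theorem also incorporates the characterization by linear compactness, which goes back to Leptin \cite{Leptin}.

The statement one would most like to have is the topological form of (c)$\Rightarrow$(a). Write $J_0(R)$ for the intersection of the open maximal left ideals of $R$.
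\begin{itemize}
\item[$(*)$] \emph{If $R$ is left pro-discrete, $J_0(R)=0$, and every discrete left $R$-module satisfies the DCC on cyclic submodules, then $R$ is a topological product of full linear rings.}
\end{itemize}
Up to a change of sides, this is the semisimple case of the conjecture of Positselski and \v{S}\v{t}ov\'\i\v{c}ek \cite[Section~14]{PS} that the same chain condition makes a ring \emph{topologically perfect}. They proved the conjecture for rings with a countable neighborhood basis of $0$ and for topologically coherent rings. They also showed that in general it is equivalent to a positive answer to a question of Angeleri H\"ugel and Saor\'\i n \cite[Section~2, Question~1]{AS}. For two-sided topologies the conjecture concerns the \emph{pro-perfect} rings, that is, the pro-discrete rings whose discrete factor rings are perfect. Positselski \cite{Pos} treated those that are commutative, have a countable basis, or have only finitely many semisimple discrete factor rings, and left the general case open \cite[Section~1.2]{Pos}. Certain extensions of products of rings from these classes are covered by \cite[Theorem~3.5]{BP}.

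We settle both the two-sided and the one-sided problem, and the answers are different. The positive result is Theorem~\ref{thm:WA}.

\begin{NewWA}
For a topological ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is a topological product of full linear rings;
\item $R$ is left pro-discrete, $J(R)=0$, and every cyclic discrete left module $M$ has a linearly compact submodule $L$ such that $R/\ann(M/L)$ is semilocal and strongly $\pi$-regular.
\end{enumerate}
\end{NewWA}

The case $L=M$ recovers the pseudocompact and linearly compact characterizations in \cite{IMR}. The case $L=0$ includes every pro-perfect ring, with no assumption of countability or commutativity. We also describe $R/J(R)$ when the radical is nonzero, and we show that every pro-perfect ring is topologically perfect. Thus the conjecture, and with it $(*)$, is true for two-sided topologies. For one-sided topologies it is false, as we prove in Theorem~\ref{thm:counter}.

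\begin{Counter}
Over any field $K$ there are a vector space $V$ of dimension $\aleph_1$ and a closed subalgebra $R\subseteq\End_K(V)$ such that:
\begin{enumerate}
\item $R$ has a faithful simple discrete left module, so that $J(R)=J_0(R)=0$;
\item every discrete left $R$-module satisfies the DCC on cyclic submodules;
\item $R$ is not a product of full linear rings, even as an abstract ring.
\end{enumerate}
\end{Counter}

No axioms beyond ZFC are used, and $\aleph_1$ is the least possible dimension, by the countable case in \cite{PS}. The example also answers the question of Angeleri H\"ugel and Saor\'\i n in the negative.

The other main result of \cite{IMR} concerns diagonalization. An algebra of operators is \emph{diagonalizable} if the space has a basis of common eigenvectors for its elements. By \cite[Theorem~4.10]{IMR}, a closed subalgebra of $\End_K(V)$ is diagonalizable if and only if it is isomorphic to some $K^\Omega$ as a \emph{topological} algebra. In Theorem~\ref{thm:diag} we find exactly when the topology can be omitted from this criterion.

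\begin{NewDiag}
Let $V$ be a $K$-vector space with $\dim(V)<|K|^{\aleph_0}$, for instance one of countable dimension. For a closed commutative subalgebra $C\subseteq\End_K(V)$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $C$ is diagonalizable;
\item $C\cong K^\Omega$ as abstract $K$-algebras, for some set $\Omega$;
\item $C$ is Jacobson semisimple and self-injective, and its minimal ideals are one-dimensional.
\end{enumerate}
If $\dim(V)\geq|K|^{\aleph_0}$, then neither (b) nor (c) implies (a).
\end{NewDiag}

Section~\ref{sec:prelim} collects the ring theory and the compactness lemma that we need. Section~\ref{sec:WA} proves the structure theorem, first for two-sided and then for one-sided topologies, and shows that ``semilocal'' alone would be too weak a hypothesis. Section~\ref{sec:counter}, which is independent of Section~\ref{sec:WA}, constructs the counterexample. Diagonalization is treated in Section~\ref{sec:diag}.

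\subsection{Some conventions}
Rings and their homomorphisms are unital, and the zero ring is allowed. Unless stated otherwise, modules are left modules and ideals are two-sided. Idempotents are ordered by $e\leq f$ if $ef=e=fe$. The papers \cite{PS,Pos,BP} use open right ideals, so one passes to opposite rings when comparing one-sided statements.

\section{Topological algebra and $\pi$-semilocal rings}\label{sec:prelim}

\subsection{Discrete modules and the radical}

Let $R$ be left pro-discrete, so that $R=\varprojlim R/I$ over the open left ideals $I$. The modules $R/I$ are exactly the cyclic discrete modules. Every closed subalgebra of $\End_K(V)$ is left pro-discrete \cite[Lemma~2.20]{IMR}.

Fix a set $\cS(R)$ of representatives of the simple discrete modules. Each $S\in\cS(R)$ is a right vector space over $D_S=\End_R(S)^{\mathrm{op}}$, and we call $S$ \emph{finite-dimensional} or \emph{infinite-dimensional} according to its dimension over $D_S$. The actions on these modules give a continuous homomorphism
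\[
\rho_R\colon R\longrightarrow \Pi(R)=\prod_{S\in\cS(R)}\End_{D_S}(S).
\]
Its kernel is $J_0(R)$, which is therefore an ideal containing $J(R)$. Its image is dense, by the Jacobson density theorem applied to the semisimple module $\bigoplus S$. We will often use that a proper open left ideal lies in a maximal left ideal, which is again open.

\subsection{Fitting idempotents}

A ring $A$ is \emph{strongly $\pi$-regular} if for each $a\in A$ there is an $n\geq 1$ with $a^n\in Aa^{n+1}$. This condition is left-right symmetric \cite{Dischinger}. Consequently \cite{Drazin}, it holds if and only if every $a\in A$ has a \emph{Drazin inverse}, that is, an element $a'$ such that
\[
aa'=a'a,\qquad a'aa'=a',\qquad a^n=a'a^{n+1}\ \text{ for some } n\geq 1.
\]
Drazin inverses are unique \cite{Drazin}, and so they are preserved by ring homomorphisms. We call $aa'$ the \emph{Fitting idempotent} of $a$. It equals $a$ if $a$ is idempotent, and it is zero only if $a$ is nilpotent.

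A ring $A$ is \emph{semilocal} if $A/J(A)$ is semisimple artinian. We call $A$ \emph{$\pi$-semilocal} if it is semilocal and strongly $\pi$-regular. A left or right perfect ring is semilocal and satisfies the DCC on principal ideals on the opposite side \cite[Theorem~P]{Bass}, so it is $\pi$-semilocal. So is every commutative semilocal ring with nil radical.

\begin{lemma}\label{lem:pi}
Let $A$ be a ring with ideals $\fa$ and $\fb$.
\begin{enumerate}
\item If $A$ is $\pi$-semilocal, then so is $A/\fa$.
\item If $A/\fa$ and $A/\fb$ are $\pi$-semilocal, then so is $A/(\fa\cap\fb)$.
\item If $A$ is semilocal, then every chain of idempotents in $A$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both defining properties pass to homomorphic images.

(2) A ring is semilocal if and only if it has finitely many primitive ideals and the corresponding factor rings are simple artinian. A primitive ideal containing $\fa\cap\fb$ contains $\fa$ or $\fb$, so $A/(\fa\cap\fb)$ is semilocal. Given $a\in A$, choose $n$ such that $a^n\in Aa^{n+1}$ holds modulo each of $\fa$ and $\fb$. By iteration there are $x,y\in A$ with $a^n-xa^{2n+1}\in\fa$ and $a^n-ya^{2n+1}\in\fb$. The product of these two elements lies in $\fa\cap\fb$ and has the form $a^{2n}-za^{2n+1}$.

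(3) If $e<f$, then $f-e$ is a nonzero idempotent and so is not in $J(A)$. A chain of idempotents therefore gives a chain of distinct left ideals in $A/J(A)$.
\end{proof}

\subsection{A compactness lemma}

A discrete module is \emph{linearly compact} if every family of cosets of its submodules that has the finite intersection property has nonempty intersection. Modules of finite length are examples.

\begin{definition}
A left pro-discrete ring $R$ is \emph{left $\pi$-compact} if every cyclic discrete module $M$ has a linearly compact submodule $L$ such that $R/\ann(M/L)$ is $\pi$-semilocal.
\end{definition}

Left linearly compact rings, and in particular left pseudocompact rings, are left $\pi$-compact: take $L=M$. So are pro-discrete rings with $\pi$-semilocal discrete factor rings: take $L=0$. The second class is not contained in the first. For instance, the discrete ring $K\oplus U$, where $U$ is an infinite-dimensional vector space and $U^2=0$, is perfect but not linearly compact.

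Let $\cA$ be the set of all ideals $\fa$ of $R$, open or not, such that $R/\fa$ is $\pi$-semilocal. Let $\cP$ be the set of open left ideals that contain a member of $\cA$. By Lemma~\ref{lem:pi}, both sets are closed under finite intersections. The definition says that each open left ideal $I$ is contained in some $I'\in\cP$ with $I'/I$ linearly compact. By an \emph{open coset} we mean a coset of an open left ideal.

\begin{lemma}\label{lem:compact}
Let $R$ be left $\pi$-compact, and let $\cF$ be a family of open cosets with the finite intersection property. Suppose that for each $I\in\cP$, some member of $\cF$ is contained in a coset of $I$. Then $\bigcap\cF\neq\varnothing$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $\cF$ is maximal among families of open cosets with the finite intersection property. Then $\cF$ is closed under finite intersections, and it contains every open coset that meets all of its members.

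Let $I$ be an open left ideal. Choose $I'\in\cP$ containing $I$ with $I'/I$ linearly compact, and choose $C_0\in\cF$ contained in a coset $z+I'$. As $C$ ranges over $\cF$, the images in $I'/I$ of the sets $(C\cap C_0)-z$ are cosets of submodules, and they have the finite intersection property. Hence they have a common point. This means that some coset $x_I+I$ meets every member of $\cF$, and so belongs to $\cF$.

Any two of the cosets $x_I+I$ meet, so by completeness they all contain one element $x\in R$. Each $C\in\cF$ is a coset of some $I$ and meets $x_I+I$. Thus $C=x_I+I$ contains $x$.
\end{proof}

\section{An extended Wedderburn-Artin theorem}\label{sec:WA}

\subsection{Two-sided topologies}

An uncountable inverse limit of surjections can be empty, so idempotents cannot be lifted by making arbitrary choices in each discrete factor ring. We use instead two constructions that involve no choices: Fitting idempotents, and least elements of chains. The use of Fitting idempotents in inverse limits of strongly $\pi$-regular rings appears in work of First \cite{First}.

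\begin{proposition}\label{prop:idempotent}
Let $B$ be a pro-discrete ring whose discrete factor rings are $\pi$-semilocal. For each $S\in\cS(B)$ there is an idempotent $e_S\in B$ such that $e_SS\neq0$ and $e_SS'=0$ for all $S'\in\cS(B)\setminus\{S\}$.
\end{proposition}

\begin{proof}
Let $b\in B$. The Drazin inverses of the images of $b$ in the rings $B/\fa$, for $\fa$ an open ideal, are compatible by uniqueness. They define an element $b'\in B$, and $p(b)=bb'=b'b$ is an idempotent. If $b\in eBe$ for an idempotent $e$, then $p(b)\leq e$. Every simple discrete module is killed by an open ideal. Hence, if $b$ acts on such a module as an idempotent operator, then $p(b)$ acts on it as the same operator.

Let $E$ be the set of idempotents $e\in B$ with $eS\neq0$; it contains $1$. Consider a nonempty chain in $E$. By Lemma~\ref{lem:pi}(3), its image in each $B/\fa$ is finite, and so has a least element $e_\fa$. If $\fb\subseteq\fa$, then $e_\fb$ maps to $e_\fa$, because ring homomorphisms preserve the order on idempotents. The $e_\fa$ therefore define an idempotent of $B$ that is a lower bound for the chain. Modulo an open ideal that kills $S$, this idempotent agrees with a member of the chain, so it lies in $E$. By Zorn's lemma, $E$ has a minimal element $e$.

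Let $S'\in\cS(B)\setminus\{S\}$. Since $S$ and $S'$ are nonisomorphic simple modules over one semilocal ring $B/\fa$, some $c\in B$ acts as $1$ on $S$ and as $0$ on $S'$. Then $p=p(ece)$ satisfies $p\leq e$, and it acts as $e$ on $S$ and as $0$ on $S'$. Minimality gives $p=e$, whence $eS'=0$.
\end{proof}

\begin{theorem}\label{thm:twosided}
Let $B$ be a pro-discrete ring whose discrete factor rings are $\pi$-semilocal. Then every $S\in\cS(B)$ is finite-dimensional, and there is a continuous map $\sigma\colon\Pi(B)\to B$ such that $\sigma(0)=0$ and $\rho_B\circ\sigma$ is the identity.
\end{theorem}

\begin{proof}
Each $S$ is a simple module over a semilocal factor ring. So it is finite-dimensional, and $B$ maps onto the discrete simple ring $\End_{D_S}(S)$. With $e_S$ as in Proposition~\ref{prop:idempotent}, the ideal $Be_SB$ maps onto $\End_{D_S}(S)$ and kills the other members of $\cS(B)$. Choose a set-theoretic section $\sigma_S\colon\End_{D_S}(S)\to Be_SB$ with $\sigma_S(0)=0$.

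Let $\fa$ be an open ideal. Only finitely many $S$ are killed by $\fa$. For any other $S$, the idempotent $e_S+\fa$ kills all simple $B/\fa$-modules and is therefore zero, so $Be_SB\subseteq\fa$. It follows that the sum
\[
\sigma\bigl((a_S)_S\bigr)=\sum_S\sigma_S(a_S)
\]
converges, and that its value modulo $\fa$ depends on only finitely many coordinates. Thus $\sigma$ is continuous, and it has the other required properties by construction.
\end{proof}

We recall the terminology of \cite{PS} for a pro-discrete ring $B$ and $H=J_0(B)$. (Here $H$ is also the intersection of the open maximal right ideals.) The ring $B$ is \emph{topologically left perfect} if the following hold:
\begin{itemize}
\item $B/H$ is topologically semisimple, as is any topological product of discrete simple artinian rings;
\item $H$ is \emph{strongly closed}: $B/H$ is complete, and every family converging to zero in $B/H$ lifts to a family converging to zero in $B$;
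\item for every sequence $a_1,a_2,\dots$ in $H$, the products $a_1a_2\cdots a_n$ converge to zero.
\end{itemize}

\begin{corollary}\label{cor:properfect}
Let $B$ be a pro-discrete ring whose discrete factor rings are left perfect. Then $B$ is topologically left perfect. In particular, this holds whenever the discrete right $B$-modules satisfy the DCC on cyclic submodules.
\end{corollary}

\begin{proof}
The continuous section $\sigma$ shows that $\rho_B$ induces a topological isomorphism $B/H\cong\Pi(B)$, and $\sigma$ lifts families converging to zero. For each open ideal $\fa$, the image of $H$ in $B/\fa$ lies in $J(B/\fa)$, which is left T-nilpotent. Hence $a_1\cdots a_n\in\fa$ for large $n$. The last sentence follows because a ring with the DCC on principal right ideals is left perfect \cite[Theorem~P]{Bass}.
\end{proof}

By \cite[Theorem~14.1]{PS}, it follows that over any such ring all flat left contramodules are projective and all left contramodules have projective covers. These are the conclusions obtained in \cite{Pos} under additional hypotheses.

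\subsection{One-sided topologies}

We now combine Theorem~\ref{thm:twosided} with the compactness lemma.

\begin{theorem}\label{thm:structure}
Let $R$ be left $\pi$-compact. Then $J(R)=J_0(R)$, and $\rho_R$ induces an isomorphism of topological rings
\[
R/J(R)\;\cong\;\prod_{S\in\cS(R)}\End_{D_S}(S).
\]
\end{theorem}

\begin{proof}
Write $\rho=\rho_R$ and $\Pi=\Pi(R)$.

\emph{Step 1: $\rho$ is surjective.} Let $\eps=(\eps_S)\in\Pi$. Form the pro-discrete ring $B=\varprojlim_{\fa\in\cA}R/\fa$. The projections $B\to R/\fa$ are surjective, so the discrete factor rings of $B$ are $\pi$-semilocal. If $S\in\cS(R)$ is finite-dimensional, then $R/\ann(S)=\End_{D_S}(S)$ is simple artinian, so $\ann(S)\in\cA$. These $S$ are thus pairwise nonisomorphic simple discrete $B$-modules, with unchanged endomorphism rings. By Theorem~\ref{thm:twosided}, some $b\in B$ acts as $\eps_S$ on each of them.

For $I\in\cP$, choose $\fa\in\cA$ with $\fa\subseteq I$, and let $b_I\in R$ represent $b$ modulo $\fa$. The coset $b_I+I$ does not depend on the choices, and it shrinks when $I$ does. Let $\cF$ consist of these cosets together with the sets
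\[
\{r\in R\mid rs=\eps_Ss\},\qquad S\in\cS(R)\text{ infinite-dimensional},\ s\in S.
\]
A finite intersection of sets of the first kind contains a single $b_I+I$. By density, a finite intersection of sets of the second kind is a coset of an open left ideal $I_1$, where $R/I_1$ embeds in a finite direct sum of infinite-dimensional simple modules. The module $R/(I+I_1)$ is then a direct sum of infinite-dimensional simple modules, and it is killed by a member of $\cA$. Simple modules over semilocal rings are finite-dimensional, so $I+I_1=R$. Hence the two cosets meet, and $\cF$ has the finite intersection property.

Lemma~\ref{lem:compact} provides $r\in\bigcap\cF$. It acts as $\eps_S$ on each infinite-dimensional $S$. If $S$ is finite-dimensional and $s\in S$, then $I=\ann(s)$ belongs to $\cP$, and $rs=b_Is=bs=\eps_Ss$. So $\rho(r)=\eps$.

\emph{Step 2: $\rho$ is open.} Let $\Sigma$ be the ideal of $\Pi$ consisting of the elements whose components all have finite rank and are almost all zero. By Step~1, the ideal $\rho^{-1}(\Sigma)$ kills no simple discrete module, so it lies in no open maximal left ideal. For any open left ideal $I$ we therefore have $I+\rho^{-1}(\Sigma)=R$. Thus the left ideal $\rho(I)$ contains $1-\tau$ for some $\tau\in\Sigma$. The subspaces $W_S=\ker(1-\tau_S)\subseteq S$ are finite-dimensional and almost all zero. Every element of $\Pi$ that kills all the $W_S$ factors as $y(1-\tau)$ with $y\in\Pi$. These elements form an open left ideal, so $\rho(I)$ is open.

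\emph{Step 3: $J_0(R)\subseteq J(R)$.} Since $J_0(R)$ is an ideal, it suffices to show that $1-x$ is left invertible for each $x\in J_0(R)$. For an open left ideal $I$, put
\[
C_I=\{y\in R\mid y(1-x)\in1+I\}.
\]
No open maximal left ideal contains $1-x$, so $R(1-x)+I=R$. Hence $C_I$ is nonempty, and it is an open coset. As $C_{I\cap I'}\subseteq C_I\cap C_{I'}$, these cosets have the finite intersection property.

Let $I\in\cP$ and $\fa=\ann(R/I)$, so that $\fa\in\cA$ and $\fa\subseteq I$. The Fitting idempotent of $x+\fa$ is represented by some $p\in J_0(R)$. If $p\notin\fa$, then $pm=m$ for some nonzero $m\in R/I$. A simple quotient of $Rm$ would then be a simple discrete module not killed by $p$, which is impossible. So $x$ is nilpotent modulo $\fa$, and there is $u\in R$ with $(1-x)u\in1+\fa$. The left ideal $I''=\{r\in R\mid ru\in I\}$ is open, and every $y\in C_{I''}$ satisfies
\[
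y\equiv y(1-x)u\equiv u\pmod I.
\]
Thus $C_{I''}\subseteq u+I$, and Lemma~\ref{lem:compact} applies. Any $y\in\bigcap_IC_I$ satisfies $y(1-x)=1$, because $R$ is Hausdorff.
\end{proof}

\begin{theorem}\label{thm:WA}
For a topological ring $R$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $R$ is a topological product of full linear rings;
\item $R$ is left pseudocompact and $J(R)=0$;
\item $R$ is left $\pi$-compact and $J(R)=0$.
\end{enumerate}
In particular, a pro-discrete ring is a topological product of discrete simple artinian rings if and only if it is Jacobson semisimple and its discrete factor rings are $\pi$-semilocal.
\end{theorem}

\begin{proof}
If $R=\prod\End_{D_i}(V_i)$, then $R$ is complete, and it acts faithfully on the semisimple module $\bigoplus V_i$. The annihilators of the finite subsets of this module have finite colength and form a neighborhood basis of $0$. So (a)$\Rightarrow$(b). We have already observed that (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is a case of Theorem~\ref{thm:structure}. In the last sentence, necessity is clear. For sufficiency, note that all simple discrete modules are finite-dimensional by Theorem~\ref{thm:twosided}.
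\end{proof}

The last sentence of the theorem strengthens the symmetric Wedderburn-Artin theorem \cite[Theorem~3.13]{IMR}.

\subsection{Semilocal factor rings are not enough}

Strong $\pi$-regularity cannot be dropped from the theorem, even for commutative noetherian rings. The next example is a variation on the completeness theorems of Gruson and Thorup for polynomial rings over uncountable fields (see \cite{Thorup}).

\begin{example}
Let $z_n=(n,2^n)\in\C^2$ for $n\geq1$. By comparing rates of growth, one sees that a nonzero polynomial vanishes at only finitely many $z_n$. Let $R$ be the localization of $\C[x,y]$ at the polynomials that vanish at no $z_n$. If polynomials $f_1,\dots,f_k$ have no common zero among the $z_n$, then some linear combination of them is a unit of $R$, since $\C^k$ is not a countable union of hyperplanes. So the maximal ideals of $R$ are the ideals $\m_n$ of the points $z_n$. It follows that $J(R)=0$ and that $R/I$ is semilocal for every nonzero ideal $I$. Take the nonzero ideals as a neighborhood basis of $0$. As $R$ is a domain and not a field, it is not a product of full linear rings. We claim that it is nevertheless complete.

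Let $g_I\in R$ represent an element of $\varprojlim R/I$. Fix $n$, put $\cO_n=R_{\m_n}$, and let $X,Y$ be coordinates centered at $z_n$. The elements $g_{\m_n^k}$ converge to some $h_n\in\widehat{\cO}_n=\C[[X,Y]]$. Comparing with $g_{I\cap\m_n^k}$ and using the Krull intersection theorem, we get $h_n-g_I\in I\widehat{\cO}_n$ for all $I\neq0$. The case $I=(Y-cX)$ shows that $h_n(X,cX)$ is a rational function for every $c\in\C$.

Write $h_n(X,tX)=\sum_ka_k(t)X^k$ with $a_k\in\C[t]$. By Kronecker's criterion, a power series over a field is rational if and only if its Hankel matrix has finite rank. Since $\C$ is uncountable, there is a $d$ such that $(a_{i+j}(c))_{i,j}$ has rank at most $d$ for infinitely many $c$. All minors of size $d+1$ of $(a_{i+j}(t))_{i,j}$ then vanish, so $h_n(X,tX)$ is rational over $\C(t)$. Clearing denominators gives $h_n\in\C(x,y)\cap\widehat{\cO}_n=\cO_n$, and hence $h_n-g_I\in I\cO_n$ for all $I\neq 0$.

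If an irreducible polynomial $f$ vanishes at both $z_m$ and $z_n$, the case $I=fR$ shows that $h_m-h_n\in f\,\C[x,y]_{(f)}$. Infinitely many parabolas pass through $z_m$ and $z_n$, so $h_m=h_n$. The common value $h$ lies in $\bigcap\cO_n=R$, and $h-g_I\in\bigcap I\cO_n=I$ for every $I\neq0$. This proves the claim.
\end{example}

\section{The descending chain condition}\label{sec:counter}

In this section we show that $(*)$ is false. We construct nonsemisimple modules that fit together, up to finite errors, into an inverse system whose radicals have zero limit. Surjective systems of length $\omega_1$ with zero limit go back to Higman and Stone \cite{HS}.

\subsection{Functions into an Aronszajn tree}

Fix a well-pruned Aronszajn tree $T$; such trees exist in ZFC \cite[Section~II.5]{Kunen}. Thus the levels $T_\alpha$, for $\alpha<\omega_1$, are countable and nonempty, each node has extensions on all higher levels, and $T$ has no uncountable chain. For $t\in T_\beta$ and $\alpha\leq\beta$, let $t|\alpha\in T_\alpha$ be the node below or equal to $t$.

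Fix a field $K$, and let $U_\alpha$ be the $K$-vector space with basis $T_\alpha$. The maps $t\mapsto t|\alpha$ extend to linear maps $U_\beta\to U_\alpha$, which form an inverse system.

\begin{lemma}\label{lem:zero}
$\varprojlim U_\alpha=0$.
\end{lemma}

\begin{proof}
Suppose that $(u_\alpha)$ is a nonzero element of the limit. For $\alpha\leq\beta$, the finite set $\supp(u_\alpha)$ is contained in the image of $\supp(u_\beta)$. So $|\supp(u_\alpha)|$ is a nondecreasing function $\omega_1\to\omega$, and it is constant and nonzero from some $\alpha_0$ on. For $\alpha_0\leq\alpha\leq\beta$, restriction is then a bijection $\supp(u_\beta)\to\supp(u_\alpha)$. The nodes in these supports that lie above a fixed element of $\supp(u_{\alpha_0})$ form an uncountable chain, a contradiction.
\end{proof}

Although $T$ has no cofinal branch, it has a sequence of approximate ones. The proof is a diagonal argument of the kind used to construct Hausdorff gaps.

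\begin{lemma}\label{lem:functions}
There are functions $f_\alpha\colon\omega\to T_\alpha$, for $\alpha<\omega_1$, such that:
\begin{enumerate}
\item $f_\alpha$ takes every value in $T_\alpha$ infinitely often;
\item if $\alpha\leq\beta$, then $f_\beta(n)|\alpha=f_\alpha(n)$ for all but finitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_0$ be any function satisfying (1). Suppose that $\delta>0$ and that $f_\alpha$ has been defined for all $\alpha<\delta$. Choose $\alpha_0\leq\alpha_1\leq\cdots$ below $\delta$ such that every $\alpha<\delta$ is at most some $\alpha_k$. List $T_\delta$ as $t_0,t_1,\dots$, with each node occurring infinitely often. By the inductive hypothesis we can successively choose integers
\[
0=N_0\leq n_0<N_1\leq n_1<N_2\leq\cdots
\]
such that $f_{\alpha_k}(n_k)=t_k|\alpha_k$, and such that $f_{\alpha_k}(n)|\alpha_j=f_{\alpha_j}(n)$ whenever $j\leq k$ and $n\geq N_k$.

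Put $f_\delta(n_k)=t_k$. For every other $n$ with $N_k\leq n<N_{k+1}$, let $f_\delta(n)$ be any node of $T_\delta$ above $f_{\alpha_k}(n)$. Then $f_\delta$ satisfies (1). Moreover $f_\delta(n)|\alpha_j=f_{\alpha_j}(n)$ for all $n\geq N_j$. Since each $\alpha<\delta$ is at most some $\alpha_j$, condition (2) holds for $\beta=\delta$.
\end{proof}

\subsection{The counterexample}

Let $S$ be a $K$-vector space with basis $s_0,s_1,\dots$. Let $F\subseteq\End_K(S)$ be the span of the matrix units $E_{mn}$, where $E_{mn}s_j=\delta_{nj}s_m$, and put $A=K\cdot1\oplus F$. For $\alpha<\omega_1$, make
\[
M_\alpha=Kv_\alpha\oplus(S\otimes U_\alpha)
\]
into an $A$-module by letting $A$ act on $S\otimes U_\alpha$ through the first factor and setting
\[
E_{mn}v_\alpha=s_m\otimes f_\alpha(n).
\]
This is a module structure, since $E_{kl}(E_{mn}v_\alpha)=\delta_{lm}\,s_k\otimes f_\alpha(n)=(E_{kl}E_{mn})v_\alpha$. Put
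\[
V=\bigoplus_{\alpha<\omega_1}M_\alpha,\qquad N=\bigoplus_{\alpha<\omega_1}S\otimes U_\alpha .
\]
Then $\dim(V)=\aleph_1$, the module $V$ is faithful, and $FV\subseteq N$. \emph{Let $R$ be the closure of $A$ in $\End_K(V)$.}

On any finite subset of $V$, each element of $R$ agrees with an element of $A$. This has three consequences. First, $Rx=Ax$ for every $x\in V^k$, so the $A$-submodules of $V^k$ are $R$-submodules. Second, $S$ is a simple discrete $R$-module, and $R$ acts on each $S\otimes U_\alpha$ through the first factor. Third, there is a continuous algebra homomorphism $\lambda\colon R\to K$, vanishing on $F$, such that each $r\in R$ acts on $V/N$ as the scalar $\lambda(r)$.

\begin{theorem}\label{thm:counter}
The left pro-discrete algebra $R$ has the following properties:
\begin{enumerate}
\item the simple discrete module $S$ is faithful, so that $J(R)=J_0(R)=0$;
\item every discrete $R$-module satisfies the DCC on cyclic submodules;
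\item $R$ is not isomorphic, as an abstract ring, to a product of full linear rings.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that $rS=0$, and put $c=\lambda(r)$. Write
\[
rv_\alpha=cv_\alpha+\sum_ms_m\otimes w_{\alpha,m},
\]
where, for each $\alpha$, almost all of the $w_{\alpha,m}\in U_\alpha$ are zero. Fix $m$, and put $u_\alpha=w_{\alpha,m}+cf_\alpha(m)$. We claim that $(u_\alpha)\in\varprojlim U_\alpha$.

Given $\alpha<\beta$, choose $q>m$ such that $f_\beta(n)|\alpha=f_\alpha(n)$ for all $n\geq q$. Choose an element of $A$ that agrees with $r$ on $v_\alpha$, on $v_\beta$, and on $s_0,\dots,s_{q-1}$. It has the form $c+a$ with $a=\sum a_{jn}E_{jn}\in F$. For $n<q$ we have $as_n=-cs_n$, so $a_{mn}=-c\delta_{mn}$. For $\gamma\in\{\alpha,\beta\}$ it follows that
\[
u_\gamma=\sum_na_{mn}f_\gamma(n)+cf_\gamma(m)=\sum_{n\geq q}a_{mn}f_\gamma(n).
\]
By the choice of $q$, the element $u_\beta$ maps to $u_\alpha$. This proves the claim.

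Lemma~\ref{lem:zero} now gives $w_{\alpha,m}=-cf_\alpha(m)$ for all $\alpha$ and $m$. Each $f_\alpha(m)$ is a basis vector of $U_\alpha$, while $w_{\alpha,m}=0$ for large $m$. Hence $c=0$, and all $w_{\alpha,m}$ vanish. Thus $r$ kills every $v_\alpha$ as well as $N$, and $r=0$.

(2) Consider a chain $Rm_0\supseteq Rm_1\supseteq\cdots$ in a discrete module, with $m_{i+1}=r_im_i$. The open left ideal $\ann(m_0)$ contains $\ann(x)$ for some $k$ and some $x\in V^k$. So the chain is the image of the chain $Rx_0\supseteq Rx_1\supseteq\cdots$ in $V^k$ defined by $x_0=x$ and $x_{i+1}=r_ix_i$, and it suffices to show that the latter stabilizes. If some $x_i$ lies in the semisimple module $N^k$, then $Rx_i$ has finite length and we are done. Assume therefore that no $x_i$ lies in $N^k$.

Write $x=y+z$, where $y\in N^k$ and the coordinates of $z$ are linear combinations of finitely many $v_\alpha$. Let $\beta$ be the largest index that occurs. Choose $q$ such that for all $j\geq q$ we have $E_{mj}y=0$ for every $m$, and $f_\alpha(j)=f_\beta(j)|\alpha$ for every index $\alpha$ that occurs. For $j\geq q$, the vector $E_{mj}x$ then depends only on $m$ and $f_\beta(j)$. By Lemma~\ref{lem:functions}(1), the subspace
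\[
L=\operatorname{span}\{E_{mj}x\mid m\geq0,\ j\geq n\}
\]
is the same for all $n\geq q$.

For each $j$, the span $P_j$ of $\{E_{mj}\mid m\geq0\}$ is a left ideal of $A$ isomorphic to $S$. Hence $L$ is a submodule. Since
\[
Rx=Ax=Kx+P_0x+\cdots+P_{q-1}x+L,
\]
the module $Rx/L$ has length at most $q+1$.

Each $x_i$ has the form $(c+a)x$ with $c\in K$ and $a\in F$, and $c\neq0$ because $x_i\notin N^k$. For large $j$ the $j$th row of $a$ is zero, so that $E_{mj}x_i=cE_{mj}x$ for all $m$. Therefore $L\subseteq Rx_i$. The whole chain lies between $L$ and $Rx$, and so it stabilizes.

(3) By (1), the ring $R$ is primitive, hence prime. If it were a product of full linear rings, it would consist of a single factor $\End_D(W)$. If $\dim(W)$ is finite, this ring is simple. If $\dim(W)$ is infinite, it is isomorphic to the ring of $2\times2$ matrices over itself, and so has no nonzero commutative factor ring. Both cases are excluded by the surjection $\lambda\colon R\to K$, whose kernel contains $F\neq0$.
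\end{proof}

A topologically perfect ring with zero topological Jacobson radical is, by definition, topologically semisimple. Hence $R^{\mathrm{op}}$ is not topologically left perfect, although its discrete right modules satisfy the DCC on cyclic submodules. This disproves the conjecture of \cite{PS}.

\subsection{Perfect decompositions}

A module $W$ is \emph{$\Sigma$-coperfect} over a ring if the direct sum $W^{(\omega)}$ satisfies the DCC on cyclic submodules. Angeleri H\"ugel and Saor\'\i n \cite[Section~2, Question~1]{AS} asked whether a module that is $\Sigma$-coperfect over its endomorphism ring must have a perfect decomposition. Such a decomposition is, in particular, a direct sum decomposition into modules with local endomorphism rings. The answer is positive for countably generated modules \cite[Theorem~12.2]{PS}, and we now show that it is negative at the next cardinal. The realization of $R$ as an endomorphism ring follows the idea of \cite[Section~4]{PS}.

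\begin{corollary}
There are a $K$-algebra $\Lambda$ and an $\aleph_1$-generated $\Lambda$-module $W$ that is $\Sigma$-coperfect over its endomorphism ring but is not a direct sum of indecomposable modules.
\end{corollary}

\begin{proof}
Let $\cU$ be the set of annihilators in $R$ of the finite subsets of a fixed basis of $V$. It is a neighborhood basis of $0$, and each $R/I$ with $I\in\cU$ has countable dimension. Put $W=\bigoplus_{I\in\cU}R/I$ and $\Lambda=\End_R(W)$. Then $W$ is a faithful discrete $R$-module with $\dim_K(W)\leq\aleph_1$.

We claim that $\End_\Lambda(W)=R$. Any $\phi\in\End_\Lambda(W)$ commutes with the projections onto the summands, so $\phi(1+I)=r_I+I$ for some $r_I\in R$. It also commutes with the natural maps $R/I\to R/I'$ for $I\subseteq I'$. By completeness we may thus take all $r_I$ equal to a single $r\in R$. Every $w\in W$ is the image of some $1+I$ under an element of $\Lambda$, whence $\phi(w)=rw$. This proves the claim. Since $W^{(\omega)}$ is discrete, Theorem~\ref{thm:counter}(2) shows that $W$ is $\Sigma$-coperfect over $\End_\Lambda(W)$.

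Suppose that $W$ is a direct sum of indecomposable $\Lambda$-modules. The associated projections $e_j\in R$ are primitive idempotents. Choose $I\in\cU$ with $I\subseteq\ker(\lambda)$. The element $1+I\in W$ is a finite sum of elements $e_j+I$, so $\lambda(e)=1$ for some $e=e_j$. As $S$ is faithful, $es=s$ for some nonzero $s\in S$. Choose $a\in F$ of rank one with $as=s$, and put $g=eae$. On $S$ the operator $g$ has rank one and fixes $s$, so it is idempotent. By faithfulness, $g$ is a nonzero idempotent of $R$, and $g\leq e$. But $\lambda(g)=0$, so $g\neq e$. This contradicts the primitivity of $e$.
\end{proof}

\section{Diagonalizable algebras of operators}\label{sec:diag}

We will use two results of \cite{IMR}. By \cite[Theorem~4.10]{IMR}, a closed subalgebra of $\End_K(V)$ is diagonalizable if and only if it is topologically isomorphic to some $K^\Omega$, where $K$ is discrete. By \cite[Corollary~2.5]{IMR}, if $V$ is infinite-dimensional, then every $K$-algebra of dimension at most $\dim(V)$ is isomorphic to a closed discrete subalgebra of $\End_K(V)$. We also need the Erd\H{o}s-Kaplansky theorem, which gives $\dim_K(K^\omega)=|K|^{\aleph_0}$. Dimension bounds were used in a similar spirit by Bergman and Nahlus \cite{BN} to restrict the homomorphisms defined on infinite products of algebras.

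\begin{theorem}\label{thm:diag}
Let $V$ be a vector space over a field $K$, and let $C$ be a closed commutative subalgebra of $\End_K(V)$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $C$ is diagonalizable;
\item $J(C)=0$, and for every open ideal $I$ the quotient of $C/I$ by its nilradical is isomorphic to $K^n$ for some $n\geq0$.
\end{enumerate}
If $\dim(V)<|K|^{\aleph_0}$, they are also equivalent to each of the following:
\begin{enumerate}[label=(\alph*), resume]
\item $C\cong K^\Omega$ as abstract $K$-algebras, for some set $\Omega$;
\item $J(C)=0$, the ring $C$ is self-injective, and its minimal ideals are one-dimensional.
\end{enumerate}
If $\dim(V)\geq|K|^{\aleph_0}$, then some closed commutative subalgebra of $\End_K(V)$ satisfies (c) and (d) but not (a).
\end{theorem}

\begin{proof}
If (a) holds, then $C\cong K^\Omega$ topologically, which gives (b) and (c). If (b) holds, then the discrete factor rings of $C$ are $\pi$-semilocal and the simple discrete modules are one-dimensional over $K$. Theorem~\ref{thm:structure} gives $C\cong K^{\cS(C)}$ as topological algebras, so (a) holds. We have (c)$\Rightarrow$(d) in every dimension, since a product of fields is self-injective and its minimal ideals are its factors.

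Now assume that $\dim(V)<|K|^{\aleph_0}$ and that (d) holds. A self-injective ring with zero Jacobson radical is von Neumann regular \cite[Section~13]{LMR}. Let $I$ be an open ideal of $C$. It contains the annihilator of some element of some $V^k$, so $\dim(C/I)<|K|^{\aleph_0}$. We claim that $C/I$ is a finite product of fields.

If not, the commutative regular ring $C/I$ contains an infinite sequence of nonzero orthogonal idempotents. Each lifts to an idempotent $e_n\in C$, because principal ideals of $C$ are generated by idempotents. After replacing $e_n$ with $e_n\prod_{j<n}(1-e_j)$, we may assume that the $e_n$ are orthogonal. For $\mu=(\mu_n)\in K^\omega$, consider the homomorphism $\bigoplus Ce_n\to C$ that multiplies $Ce_n$ by $\mu_n$. By self-injectivity it is multiplication by some $x_\mu\in C$, so $x_\mu e_n=\mu_ne_n$ for all $n$.

Let $\mu$ range over a basis of $K^\omega$. If a linear combination $\sum c_\mu x_\mu$ lies in $I$, then $\bigl(\sum c_\mu\mu_n\bigr)e_n\in I$ for each $n$. As $e_n\notin I$, this forces $\sum c_\mu\mu=0$, so all $c_\mu$ vanish. Hence $\dim(C/I)\geq|K|^{\aleph_0}$, a contradiction. This proves the claim.

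By Theorem~\ref{thm:structure}, $C$ is now isomorphic as a topological algebra to a product of discrete field extensions of $K$. Each factor is a minimal ideal, and so equals $K$. Thus (a) holds.

Finally, if $\dim(V)\geq|K|^{\aleph_0}=\dim(K^\omega)$, then $\End_K(V)$ has a closed discrete subalgebra isomorphic to $K^\omega$. It satisfies (c) and (d). It is not diagonalizable, because the product topology on $K^\Omega$ is discrete only when $\Omega$ is finite.
\end{proof}

Over a large algebraically closed field, pseudocompactness can be replaced outright by a purely ring-theoretic condition.

\begin{corollary}
Let $K$ be algebraically closed and $\dim(V)<|K|$; for instance, let $V$ be a complex vector space of countable dimension. A closed commutative subalgebra of $\End_K(V)$ is diagonalizable if and only if it is Jacobson semisimple and self-injective.
\end{corollary}

\begin{proof}
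By Theorem~\ref{thm:diag}, it suffices to show that if such a subalgebra $C$ has $J(C)=0$, then its minimal ideals are one-dimensional. Since $C$ is reduced, a minimal ideal is a field $L=Ce$ with $e$ idempotent. Evaluation at a nonzero vector of $eV$ embeds $L$ in $V$, so $\dim_K(L)<|K|$. If $L\neq K$, then $L$ contains an element $t$ transcendental over $K$. The elements $(t-c)^{-1}$ for $c\in K$ are then linearly independent, which is a contradiction.
\end{proof}

\end{document}
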